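\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\RB}{\mathrm{RB}}
\newcommand{\E}{\mathbb{E}}

\title{Rainbow triangles with less computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F(n)$ be the largest number of rainbow triangles in a $3$-edge-colored $K_n$.
Balogh, Hu, Lidick\'y, Pfender, Volec and Young proved the Erd\H os--S\'os recurrence
for $F(n)$ when $n$ is large. They used four flag algebra inequalities, followed by a
long stability argument that needs further computer calculations.
We replace the stability argument by a short one that can be checked by hand and that
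needs only two of the four inequalities. We have not been able to remove these two, so
the resulting proof is not independent of the original.
With no computer input at all, we prove $F(n)<0.07n^3$; the true constant is $1/15$.
\end{abstract}

\section{Introduction}

A triangle in an edge-colored graph is \emph{rainbow} if its edges have three different
colors. Write $F(G)$ for the number of rainbow triangles in a $3$-edge-colored complete
graph $G$, and $F(n)$ for the maximum of $F(G)$ on $n$ vertices. A coloring attaining the
maximum is \emph{extremal}. Erd\H os and S\'os (see~\cite{EH}) conjectured that the
following colorings are extremal.

\begin{construction}\label{con}
Replace the vertices of a properly $3$-edge-colored $K_4$ by four sets whose sizes differ
by at most one and add up to $n$. Color the edges between the sets as in the $K_4$, and
use an extremal coloring inside each set.
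\end{construction}

Balogh, Hu, Lidick\'y, Pfender, Volec and Young confirmed this for large $n$.

\begin{theorem}[{\cite[Theorem 4]{BHLPVY}}]\label{main}
If $n$ is sufficiently large, then every extremal coloring of $K_n$ is given by
Construction~\ref{con}. In particular,
\[
F(n)=F(a)+F(b)+F(c)+F(d)+abc+abd+acd+bcd,
\]
where $a+b+c+d=n$ and $a,b,c,d$ differ by at most one.
\end{theorem}

Their proof has two halves. The first uses Razborov's flag algebras~\cite{R} to obtain four
density inequalities. The second deduces the exact structure. It involves several rounds of
recoloring, a series of nonlinear programs, and a computer optimization in twelve
variables with $2^{20}$ cases. We know of no other proof.

We give a new second half. It consists of one estimate for the number of rainbow triangles
at a vertex and one recoloring, and it proves Theorem~\ref{main} at full strength from two
of the four inequalities.

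\emph{This falls short of a self-contained proof.} The two inequalities, stated as
Proposition~\ref{flag} below, are quoted from~\cite{BHLPVY}. Their only known proof is by
computer, and they carry the global part of the difficulty, namely that an extremal coloring
is close to a blow-up of $K_4$. Everything else is proved here. The best we can do without
them is the following bound, which is within $5\%$ of the truth.

\begin{theorem}\label{hand}
For every $n$ we have $F(n)\le \frac{181}{432}\cdot\frac{n^3}{6}<0.07n^3$.
\end{theorem}

Several ingredients are borrowed. Lemma~\ref{start} and Claim~\ref{c:size}, which extract a
rough partition from the inequalities, follow~\cite{BHLPVY}. So do the use of a minimum
degree bound and the idea of the final balancing step. Coloring by the Klein four-group is
the classical device for Tait colorings. Correcting all wrong edges at once and then
controlling the overlap is a familiar step in stability proofs; Hou and Zhao~\cite{HZ} use it
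for ordered rainbow triangles. The proof of Theorem~\ref{hand} uses Goodman's count of
monochromatic paths~\cite{G}. It also counts pairs of vertices that complete an edge to a
rainbow triangle in the same way. Such pairs appear in the proof by Balogh, Bradshaw, Garcia
and Lidick\'y~\cite{BBGL} of the Chao--Yu bound~\cite{CY} on rainbow triangles in terms of the
sizes of the color classes.

\section{Notation}

Let $\Gamma=\{0,1,2,3\}$ be the Klein four-group, so that $j+j=0$ and $1+2=3$. The colors are
its nonzero elements, and $\chi(uv)$ is the color of $uv$. A triangle is rainbow exactly when
its colors add up to $0$.

Given disjoint vertex sets indexed by $\Gamma$, the \emph{value} of an edge $uv$ from set $a$
to set $b$ is
\[
e(uv)=\chi(uv)+a+b.
\]
The indices cancel around a triangle, so \emph{a triangle is rainbow exactly when its values
add up to $0$}. An edge inside a set has nonzero value. As in~\cite{BHLPVY}, an edge between
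two different sets is \emph{funky} if its color is not $a+b$, that is, if its value is nonzero.
There are no funky edges precisely when the sets form a blow-up of the properly colored $K_4$
with colors $a+b$. Adding a constant to all indices changes no value.

We write $\|\cdot\|$ for the Euclidean norm and put
$\mathbf u=(\frac14,\frac14,\frac14,\frac14)$ and $\rho_k=F(k)/\binom k3$.

\begin{lemma}\label{basic}
The sequence $\rho_k$ is non-increasing, and $\frac25\le\rho_k\le\frac34$ for $k\ge10$. Also
\begin{equation}\label{step}
F(k)-F(k-1)\le \rho_k\binom{k-1}2\le F(k+1)-F(k).
\end{equation}
Every vertex of an extremal coloring of $K_n$, $n>10$, lies in at least
$\frac25\binom{n-2}2$ rainbow triangles.
\end{lemma}

\begin{proof}
Monotonicity follows by averaging over subsets. For $k$ a power of $4$, the iterated blow-up
has $(k^3-k)/15>\frac25\binom k3$ rainbow triangles, which gives the lower bound. A vertex lies
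in at most $(k-1)^2/3$ rainbow triangles, which gives the upper bound.

The middle term of \eqref{step} is the average number of rainbow triangles at a vertex of an
extremal $K_k$. Deleting a vertex that is at most average, or duplicating one that is at least
average, proves \eqref{step}. Finally, each vertex of an extremal $K_n$ lies in at least
$F(n)-F(n-1)$ rainbow triangles.
\end{proof}

\section{Outline of the proof of Theorem~\ref{main}}

Proposition~\ref{flag} gives a nearly balanced partition into four parts with few funky edges.
To each vertex $v$ we attach two numbers: its funky degree $d(v)$, and its largest color degree
$m(v)$ inside its own part. Both are divided by $n$. The proof turns on the single quantity
$m(v)+d(v)/2$.

A vertex lies in about $n^2/5$ or more rainbow triangles, and this forces
$m(v)+d(v)/2<0.243$ (Claim~\ref{c:vertex}). On the other hand, recolor all funky edges at the
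same time. Each funky edge $uv$ then gains at least
\[
n\bigl(0.486-m(u)-d(u)/2-m(v)-d(v)/2\bigr)>0
\]
rainbow triangles (Claim~\ref{c:recolor}). So there are no funky edges, and it only remains to
balance the parts.

The simultaneous recoloring is the source of the saving. Its error term is $d/2$ for each end
of an edge, whereas the one-edge recolorings in~\cite{BHLPVY} pay $2d$. With the smaller error,
Claim~\ref{c:vertex} is all that we need to know about a vertex, and it follows by completing
squares.

\section{Flag algebras}

We use the following densities, each the probability that a random vertex set of the
appropriate size has the stated form. The density of properly colored $K_4$s is $\RB1111$, and
that of $5$-sets containing exactly one such $K_4$ is $\RB1111^+$. The densities of blow-ups of
such a $K_4$ with part sizes $2,2,1,1$ and $3,1,1,1$ are $\RB2211$ and $\RB3111$; the colors
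inside the parts are arbitrary. The next statement is the only result that we quote.

\begin{proposition}[{\cite[Proposition 7, first and third inequalities]{BHLPVY}}]\label{flag}
Every sufficiently large extremal coloring satisfies
\[
\tfrac4{15}\RB2211-\tfrac{26}{45}\RB3111+\tfrac{27}{5000}\RB1111^+>0.002629395
\quad\text{and}\quad \RB1111<0.09523837 .
\]
\end{proposition}

For disjoint vertex sets $Z_a$, $a\in\Gamma$, let $W$ be the set of remaining vertices. Put
$z_a=|Z_a|/n$ and $w=|W|/n$. Let $f_Zn^2$ be the number of funky edges between the sets $Z_a$,
and define
\[
\Phi=2\sum_{a<b}z_az_b-2f_Z-\tfrac{26}9\sum_a z_a^2+0.027w .
\]

\begin{lemma}\label{start}
Every sufficiently large extremal coloring has sets $Z_a$ with $\Phi>0.0276$.
\end{lemma}

\begin{proof}
The first inequality of Proposition~\ref{flag} shows that properly colored $K_4$s exist.
Choose one uniformly at random, call it $Q$, and label its vertices so that $\chi(q_aq_b)=a+b$.
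Let $Z_a$ consist of $q_a$ and all $v\notin Q$ with $\chi(vq_b)=a+b$ for every $b\ne a$. These
sets are disjoint.

Two further vertices extend $Q$ to a blow-up of type $2211$ exactly when they lie in different
sets and their edge is not funky. They extend it to type $3111$ exactly when they lie in the
same set. One further vertex creates no second properly colored $K_4$ exactly when it lies in
$W$. In these three configurations the properly colored $K_4$s make up $\frac4{15}$,
$\frac3{15}$ and $\frac15$ of the $4$-sets, respectively. Hence
\[
\E\Phi=\frac{\frac4{15}\RB2211-\frac{26}{45}\RB3111+\frac{27}{5000}\RB1111^+}{\RB1111}+O(1/n)
>0.027608-O(1/n).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $G$ be extremal with $n$ large, and choose the sets $Z_a$ to maximize $\Phi$. From now on
we use only Lemma~\ref{basic} and the fact that $\Phi>0.0276$. In
Claims~\ref{c:size}--\ref{c:vertex} we omit errors of order $1/n$; the numerical estimates
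leave room for them. Put $r=\|z-(1-w)\mathbf u\|$.

\begin{claim}\label{c:size}
We have $w<0.0063$, $f_Z<0.0001$ and $r+0.9w<0.008$. Each vertex outside $W$ has at most
$0.06n$ funky edges to vertices outside $W$.
\end{claim}

\begin{proof}
Since $\Phi=\frac1{36}(1-w)^2-\frac{35}9r^2-2f_Z+0.027w$, we have
\[
\tfrac{35}9r^2+2f_Z+\bigl(0.02855w-\tfrac1{36}w^2\bigr)<0.000178 .
\]
The bracket is concave in $w$, and it exceeds $0.000178$ at $w=0.0063$ and at $w=1$. So
$w<0.0063$, and the bracket is at least $0.0283w$. It follows that $f_Z<0.0001$ and
$r\le125r^2+0.002<0.008-0.9w$. In particular $z_a>0.242$ for all $a$.

Suppose that $v\in Z_a$ has $\delta n$ funky edges to vertices outside $W$. Moving $v$ to $W$
increases $n\Phi$ by at least $2\delta-2(1-z_a)+\frac{52}9z_a$. By maximality,
$\delta\le1-\frac{35}9z_a<0.06$.
\end{proof}

Distribute the vertices of $W$ among the four sets so as to maximize the number of edges of
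value $0$. Call the resulting parts $X_a$, put $x_a=|X_a|/n$, and let $fn^2$ be the total
number of funky edges. Then $\|x-\mathbf u\|\le r+\frac{\sqrt3}2w$, and $x-\mathbf u$ has
coordinate sum zero. Therefore
\begin{equation}\label{sizes}
\|x-\mathbf u\|<0.008,\qquad 0.243<x_a<0.257,\qquad \sum_ax_a^2<0.2501 .
\end{equation}

When we discuss a vertex $v$, we shift the indices so that $v\in X_0$. Let $m_{aj}n$ be the
number of edges of value $j$ from $v$ to $X_a$. No edge has color $0$, so $m_{aa}=0$. The
matrix $(m_{aj})$ has row sums $x_a$; denote its column sums by $y_j$. For $j\ne0$, put
$m_j=m_{0j}$ and $f_j=y_j-m_j$. Thus $v$ has $f_jn$ funky edges of value $j$, and they all end
in the two parts $X_a$ with $a\notin\{0,j\}$. Set
\[
m(v)=\max_j m_j,\qquad d(v)=f_1+f_2+f_3=1-x_0-y_0,\qquad
R(v)=\sum_ax_a^2+\sum_jy_j^2-2\sum_{a,j}m_{aj}^2 .
\]

\begin{claim}\label{c:R}
Every vertex $v$ satisfies $\frac25-2f\le R(v)\le\frac13+\frac14\|y-x\|^2$.
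\end{claim}

\begin{proof}
Let $vpq$ be a rainbow triangle in which $pq$ is not funky. If $p$ and $q$ lie in different
parts, then $e(vp)=e(vq)$. If they lie in the same part, then $e(vp)\ne e(vq)$. So the number
of ordered pairs $(p,q)$ with $vpq$ rainbow, divided by $n^2$, is at most
\[
\sum_j\Bigl(y_j^2-\sum_am_{aj}^2\Bigr)+\sum_a\Bigl(x_a^2-\sum_jm_{aj}^2\Bigr)+2f=R(v)+2f .
\]
Lemma~\ref{basic} now gives the lower bound.

For the upper bound, write $\xi=x-\mathbf u$, $\eta=y-\mathbf u$, and
\[
m^*_{aj}=\tfrac1{12}+\tfrac18(3\xi_a+\eta_a)+\tfrac18(\xi_j+3\eta_j)\quad(a\ne j),
\qquad m^*_{aa}=0 .
\]
This matrix has the same row and column sums as $(m_{aj})$. Hence $m-m^*$ is orthogonal to
$m^*$, and
\[
\sum m_{aj}^2\ge\sum m_{aj}m^*_{aj}
=\tfrac1{12}+\tfrac18\bigl(3\|\xi\|^2+2\langle\xi,\eta\rangle+3\|\eta\|^2\bigr).
\]
Substitute this into $R(v)=\frac12+\|\xi\|^2+\|\eta\|^2-2\sum m_{aj}^2$.
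\end{proof}

\begin{claim}\label{c:degree}
Every vertex $v$ satisfies $d(v)\le0.28$ and $R(v)>0.396$.
\end{claim}

\begin{proof}
For $v\notin W$ we have $d(v)\le0.06+w$. Let $v\in W$. Moving $v$ to $X_j$ adds $j$ to the
value of every edge at $v$, so the choice of the parts gives $y_0=\max_jy_j\ge\frac14$. Thus
$d(v)\le0.507$ on $W$, and
\[
2f\le 2f_Z+2\cdot0.507w<0.0067 .
\]
By Claim~\ref{c:R}, $\|y-x\|>0.488$, so $\|y-\mathbf u\|>0.48$. For $v\in W$ this gives
$y_0\ge\sum_jy_j^2>0.48$, and hence $d(v)<0.28$. Now $2f\le2f_Z+2\cdot0.28w<0.0038$, and
Claim~\ref{c:R} gives $R(v)>0.396$ for all $v$.
\end{proof}

\begin{claim}\label{c:vertex}
Every vertex $v$ satisfies $m(v)+d(v)/2<0.243$.
\end{claim}

\begin{proof}
Write $d=d(v)$ and $m=m(v)$. Every permutation of the colors is an automorphism of $\Gamma$,
so we may assume that $m=m_1\ge m_2\ge m_3$. Put $\nu=f_2+f_3$ and $h=m_{10}-y_0/3$.

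Column $0$ has three off-diagonal entries, and in column $j\ne0$ the amount $f_j$ is shared by
two entries. By convexity,
\[
y_0^2-2\sum_am_{a0}^2\le\tfrac13y_0^2-3h^2,\qquad
y_j^2-2\sum_am_{aj}^2\le2m_jf_j-m_j^2\quad(j\ne0).
\]
Also $\sum_jm_jf_j\le md-(m-m_2)\nu$ and $\sum_jm_j^2\ge m^2+\frac12(x_0-m)^2$. With
$L=3h^2+2(m-m_2)\nu\ge0$, we obtain
\[
R(v)\le0.2501+\tfrac13(1-x_0-d)^2-\tfrac12(x_0-m)^2-m^2+2md-L .
\]
For fixed $m$, $d$ and $L$, the right side decreases in $x_0$ on $[0.243,0.257]$. Setting
$x_0=0.243$ and completing squares gives
\[
R(v)\le0.3923+(d-0.171)^2-\tfrac32\bigl(m-0.081-\tfrac23d\bigr)^2-L .
\]
Let $s=|d-0.171|$. By Claim~\ref{c:degree},
\begin{equation}\label{key}
s^2-\tfrac32\bigl(m-0.081-\tfrac23d\bigr)^2-L>0.0037 .
\end{equation}
In particular $s>0.06$.

Suppose first that $d=0.171+s$, so that $s\le0.109$. If $m\le0.19$, then the left side of
\eqref{key} is at most $s^2-\frac32(\frac23s+0.005)^2<0.003$. If $m>0.19$, then
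$m-m_2\ge2m-x_0>0.12$. Moreover $m_{11}=0$ gives $m_{10}\ge x_1-\nu$, and $y_0<0.526$, so
$h>0.067-\nu$. Therefore
\[
L\ge(0.24h-0.0048)+0.24\nu>0.011,
\]
while $s^2<0.012$. Both cases contradict \eqref{key}.

Hence $d=0.171-s$. If $m+d/2\ge0.243$, then $m-0.081-\frac23d\ge\frac76s-0.0375>0$. The left
side of \eqref{key} is then at most $s^2-\frac32(\frac76s-0.0375)^2$. This concave quadratic
is always less than $0.0021$, which again contradicts \eqref{key}.
\end{proof}

\begin{claim}\label{c:recolor}
There are no funky edges.
\end{claim}

\begin{proof}
Obtain $G'$ by recoloring every funky edge so that its value becomes $0$. To each pair of
funky edges with a common end assign a weight:
\begin{itemize}
\item $1$ if their values differ;
\item $2$ if their values agree and their other ends lie in different parts;
\item $0$ otherwise.
\end{itemize}
The funky edges of a given value at $v$ end in two parts. So the pairs at $v$ have total weight
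at most
\[
n^2\Bigl(\sum_{i<j}f_if_j+\tfrac12\sum_jf_j^2\Bigr)=\tfrac12n^2d(v)^2 .
\]

A triangle meeting three parts is rainbow in $G'$. Suppose that it has $k$ funky edges in $G$.
Its contribution to $F(G')-F(G)$ is at least $k$ minus the weight of the pairs that it
contains. Indeed, equality holds for $k\le2$, and for $k=3$ the weight is at least $3$.

A triangle meeting exactly two parts is not rainbow in $G'$. If it is rainbow in $G$, then
either it has two funky edges of different values, which form a pair of weight $1$, or it has
one funky edge, whose value equals that of its edge inside a part. A funky edge $uv$ lies in at
most $n(m(u)+m(v))$ triangles of the second kind. Triangles inside a part do not change.

A funky edge lies in more than $0.486n$ triangles meeting three parts, by \eqref{sizes}. Thus
\begin{align*}
F(G')-F(G)&\ge\sum_{uv\text{ funky}}n\bigl(0.486-m(u)-m(v)\bigr)-\tfrac12n^2\sum_vd(v)^2\\
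&=n\sum_{uv\text{ funky}}\bigl(0.486-m(u)-\tfrac12d(u)-m(v)-\tfrac12d(v)\bigr).
\end{align*}
Every term of the last sum is positive by Claim~\ref{c:vertex}. Since $G$ is extremal, the sum
is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Claim~\ref{c:recolor}, the rainbow triangles of $G$ are those meeting three parts and the
rainbow triangles inside the parts. So each part is colored extremally, and the recurrence
holds for the part sizes $a,b,c,d$.

Suppose that $a\ge b+2$. Use the sizes $a-1,b+1,c,d$ instead, again with extremal colorings
inside the parts. By Lemma~\ref{basic}, the number of rainbow triangles grows by at least
\begin{align*}
&(a-b-1)(c+d)+\rho_b\binom{b-1}2-\rho_a\binom{a-1}2\\
&\qquad\ge(a-b-1)(c+d)-\tfrac38(a-b)(a+b)\\
&\qquad\ge(a-b-1)\bigl(c+d-\tfrac34(a+b)\bigr).
\end{align*}
This is positive by \eqref{sizes}, a contradiction. So the sizes differ by at most one.
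\end{proof}

\section{A bound without flag algebras}

\begin{proof}[Proof of Theorem~\ref{hand}]
Take any coloring $G$, and give each vertex a loop of color $1$. All random vertices below are
independent and uniform. Three of them form a rainbow triangle with probability
$t=6F(G)/n^3$. Let $\frac13+\delta_a(u)$ be the probability that a random edge at $u$ has
color $a$, and put $D=\E\sum_a\delta_a(u)^2$.

For a pair $(u,v)$ of color $k$, let $i,j$ be the other two colors. Write
$P_{ab}=\Pr_p[\chi(up)=a,\ \chi(vp)=b]$, and set
\begin{gather*}
H=P_{ij}+P_{ji},\qquad S=P_{ii}+P_{jj},\qquad
A=P_{ik}+P_{kj},\qquad B=P_{jk}+P_{ki},\qquad C=A+B,\\
\sigma=\delta_k(u)+\delta_k(v),\qquad
\theta=\delta_i(u)-\delta_j(u)-\delta_i(v)+\delta_j(v),\qquad \Delta=P_{ij}-P_{ji}.
\end{gather*}
Expanding the color degrees in terms of the $P_{ab}$ gives
\[
\sigma=\tfrac43-2H-C-2S,\qquad \theta=2\Delta+A-B .
\]
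Two random edges at a random vertex have the same color with probability $\frac13+D$. Also
$\sum_a\delta_a^2=\frac32\delta_k^2+\frac12(\delta_i-\delta_j)^2$ at each vertex. Hence
\begin{equation}\label{moments}
\E H=t,\qquad \E(H+C)=\tfrac23-D,\qquad \E\sigma=2D,\qquad
D\ge\E\bigl(\tfrac38\sigma^2+\tfrac18\theta^2\bigr).
\end{equation}

Consider a rainbow triangle $uvz$ with $\chi(uz)=i$ and $\chi(vz)=j$. Give its edge $uv$ the
score $C+A-2P_{ij}$, which does not depend on the order of $u$ and $v$. Score the other two
edges in the same way. We claim that the three scores have a nonnegative sum.

Each score is an average over a vertex $p$. This vertex contributes negatively to $uv$ only if
$\chi(up)=i$ and $\chi(vp)=j$, and then it contributes $-2$. In that case its contributions to
$(uz,vz)$ are $(0,2)$, $(2,0)$ or $(1,1)$, according as $\chi(zp)$ is $i$, $j$ or $k$. This
proves the claim. Summing over all rainbow triangles, we get
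\begin{align}
0&\le\E\bigl[P_{ij}(C+A-2P_{ij})+P_{ji}(C+B-2P_{ji})\bigr]\notag\\
&=\E\bigl[\tfrac32HC-H^2+\tfrac12\Delta\theta-2\Delta^2\bigr]
\le\E\bigl[\tfrac32HC-H^2+\tfrac1{32}\theta^2\bigr].\label{score}
\end{align}

By \eqref{moments},
\[
t=\tfrac13+\E\bigl[\tfrac12(H-C)+\tfrac1{32}\sigma\bigr]-\tfrac9{16}D .
\]
Add $\frac34$ times the last expression in \eqref{score}, and apply the lower bound for $D$.
The coefficient of $\theta^2$ becomes negative, so we drop that term. With
$\omega=2H-C-\frac23$ we have the identity
\[
\tfrac12(H-C)+\tfrac98HC-\tfrac34H^2=\tfrac1{12}-\tfrac3{16}\bigl(\omega^2+C(\sigma+2S)\bigr).
\]
It follows that
\[
t\le\tfrac5{12}-\tfrac3{16}\E\Psi,\qquad\text{where}\qquad
\Psi=\omega^2+C\sigma-\tfrac16\sigma+\tfrac98\sigma^2 .
\]
If $\sigma\ge0$, then $\Psi\ge-\frac16\sigma+\frac98\sigma^2\ge-\frac1{162}$. If $\sigma<0$, we
use $C=\frac13-\frac12(\omega+\sigma)-S$ and $S\ge0$ to get
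\[
\Psi\ge\bigl(\omega-\tfrac14\sigma\bigr)^2+\tfrac16\sigma+\tfrac9{16}\sigma^2\ge-\tfrac1{81}.
\]
Thus $t\le\frac5{12}+\frac1{432}=\frac{181}{432}$.
\end{proof}

We have not been able to strengthen this argument enough to replace Lemma~\ref{start}. One
obstacle is the following coloring. Take two red cliques of order $n/2$, and color the edges
between them green or blue at random. The result is far from Construction~\ref{con}, yet its
rainbow triangle density tends to $3/8$. A proof of Lemma~\ref{start} by hand would have to
distinguish it from colorings of density $2/5$.

\end{document}
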